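\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\nc}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{On stable blow up for equivariant wave maps beyond the critical Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask in which topologies the explicit self--similar blow up of co--rotational wave maps from $\mathbb R^{1+3}$ to $\mathbb S^3$ is stable. Stability is known for perturbations that are small in the critical Sobolev space. We prove that the blow up profile is stable as soon as the free evolution of the perturbation is uniformly small, and that this condition is necessary for the solution to stay uniformly close. The occurrence of blow up is much more robust. After a perturbation of size $\delta$ in the supercritical energy norm, the solution blows up by time $1+C\delta$, which is sharp. Blow up in bounded time persists even in a neighborhood with respect to the topology of distributions. The last two results rest on a mean value formula which bounds the amplitude of any smooth solution by an absolute constant less than $\pi$.
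\end{abstract}

\maketitle

\section{Introduction}
A wave map from Minkowski space $\mathbb R^{1+d}$ to a unit sphere is a solution $U$ of
$$ \partial^\mu\partial_\mu U+(\partial^\mu U\cdot\partial_\mu U)U=0,\qquad |U|=1. $$
The scaling invariant Sobolev space for this equation is $\dot H^{d/2}\times\dot H^{d/2-1}$, so the conserved energy is supercritical if $d\geq3$. We are concerned with $d=3$ and co--rotational maps $U=(\frac xr\sin\psi,\cos\psi)$ into $\mathbb S^3$, where $r=|x|$ and $\psi=\psi(t,r)$. They are governed by
\begin{equation}\label{eq:main}
\psi_{tt}-\psi_{rr}-\frac2r\psi_r+\frac{\sin(2\psi)}{r^2}=0,\qquad \psi(t,0)=0.
\end{equation}
Shatah \cite{Sha} proved that Eq.~\eqref{eq:main} has self--similar solutions which blow up, and Turok and Spergel \cite{TS} found the example
$$ \psi^T(t,r)=2\arctan\left(\tfrac r{T-t}\right). $$
The numerics of Bizo\'n, Chmaj and Tabor \cite{BCT} suggest that it describes generic blow up.

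Donninger \cite{Don}, building on the linear theory in \cite{DSA}, proved that $\psi^T$ is asymptotically stable in the backward lightcone under perturbations that are small in a norm with three derivatives. His theorem assumed mode stability, which was later established by Costin, Donninger and Xia \cite{CDX}, see also \cite{CDG}. The result has since been extended to higher dimensions and larger spacetime regions \cite{ChDG, BDS, Glo, DO}, and to perturbations without symmetry \cite{DM}. As for the topology, the best result in the literature is due to Donninger and Wallauch \cite{DW3}, see \cite{DW4} for $d=4$. They require smallness only in the critical space $H^{3/2}\times H^{1/2}$, which is optimal for the profile within the scale of $L^2$--based Sobolev spaces.

In this paper we go beyond that space in two ways. We identify the exact smallness condition under which the solution stays uniformly close to $\psi^T$, and we show that the blow up itself survives perturbations which are small only in supercritical topologies.

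\subsection{The main result}
We write $\psi[t]:=(\psi(t,\cdot),\psi_t(t,\cdot))$ and
$$ \mc C_R:=\{(t,r): 0\leq t<R,\ 0\leq r\leq R-t\}. $$
Data and solutions are called \emph{smooth} if their odd extensions in $r$ are $C^\infty$. The \emph{blow up time} $T_*\in(0,\infty]$ of smooth data $(f,g)$ on $[0,\infty)$ is the supremum of all $R$ such that Eq.~\eqref{eq:main} has a smooth solution $\psi$ on $\mc C_R$ with $\psi[0]=(f,g)$. A \emph{free wave} is a solution of
\begin{equation}\label{eq:free}
\Box\varphi:=\varphi_{tt}-\varphi_{rr}-\frac2r\varphi_r+\frac2{r^2}\varphi=0.
\end{equation}
The energy norm and the higher energy norm of \cite{Don} are given by
\begin{align*}
\|(f,g)\|_{\mc E_0(R)}^2&:=\int_0^R\left(r^2f'^2+2f^2+r^2g^2\right)dr,\\
\|(f,g)\|_{\mc E(R)}^2&:=\int_0^R\left(|rf''+3f'|^2+|rg'+2g|^2\right)dr.
\end{align*}
Finally, call $\lambda\in\mathbb C$ an eigenvalue if the linearization of Eq.~\eqref{eq:main} at $\psi^1$ has a nontrivial solution $(1-t)^{-\lambda}u_\lambda(\frac r{1-t})$ with $u_\lambda\in C^\infty[0,1]$. Let $s_0$ be the supremum of the real parts of the eigenvalues $\lambda\neq1$ and set $\omega_0:=\min\{\frac12,-s_0\}$. By \cite{DSA, CDX} we have $\omega_0>0$.

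\begin{theorem}\label{thm:main}
There exist constants $\delta_0,C>0$ and a function $\eta\in C_c^\infty(0,3)$ with the following properties. Let $(f,g)$ be smooth data with solution $\psi$ and blow up time $T_*$. Set $(\tilde f,\tilde g):=(f,g)-\psi^1[0]$ and let $\varphi_0$ be the free wave with data $(\tilde f,\tilde g)$.
\begin{enumerate}
\item[(i)] \emph{(Stability of the profile.)} If $\delta:=\|\varphi_0\|_{L^\infty(\mc C_{3/2})}\leq\delta_0$, then $T:=T_*$ is finite and
$$ |T-1|+\|\psi-\psi^T\|_{L^\infty(\mc C_T)}\leq C\delta. $$
Furthermore, for every $\omega\in(0,\omega_0)$,
\begin{equation}\label{eq:conv}
\|\psi[t]-\psi^T[t]\|_{\mc E(T-t)}\leq C'(T-t)^{-\frac12+\omega},\qquad t\in[0,T),
\end{equation}
where $C'$ depends only on $\omega$ and an upper bound for $\|(f,g)\|_{\mc E(3/2)}$. Conversely, all smooth data with $T:=T_*\in[\frac12,\frac32]$ satisfy
\begin{equation}\label{eq:converse}
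\|\varphi_0\|_{L^\infty(\mc C_T)}\leq C\left(|T-1|+\|\psi-\psi^T\|_{L^\infty(\mc C_T)}\right).
\end{equation}
\item[(ii)] \emph{(Stability of blow up in the energy norm.)} If $\delta:=\|(\tilde f,\tilde g)\|_{\mc E_0(3/2)}\leq\delta_0$, then
$$ T_*\leq1+C\delta. $$
\item[(iii)] \emph{(Stability of blow up in the sense of distributions.)} We have $T_*<3$ whenever
$$ \int_0^3\big(\eta(r)\tilde g(r)-\eta'(r)\tilde f(r)\big)\,r\,dr\geq-1. $$
\end{enumerate}
\end{theorem}

Let us compare this with earlier work and discuss its sharpness.
\begin{itemize}
\item Estimate \eqref{eq:conv} is the conclusion of the main theorem in \cite{Don}, with the same rate. The proof uses the smallness of $\varphi_0$ only on $\mc C_{1+C\delta}$. Up to this slight enlargement of the cone, \eqref{eq:converse} shows that the hypothesis of (i) is necessary.

\item Smallness in the critical Sobolev space implies the hypothesis of (i). Indeed, $\varphi_0/r$ is a radial solution of the wave equation on $\mathbb R^{1+5}$. By the Bernstein and radial Sobolev inequalities, its dyadic pieces $U_N$ satisfy $r|U_N|\lesssim\min\{Nr,(Nr)^{-1}\}N^{3/2}\|U_N\|_{L^2}$. Summing over $N$, we see that it even suffices that $(\tilde f/r,\tilde g/r)$ be small in $\dot B^{3/2}_{2,\infty}\times\dot B^{1/2}_{2,\infty}(\mathbb R^5)$. We do not reprove the Strichartz bounds of \cite{DW3}.

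\item By Eq.~\eqref{eq:freewave} below, it also suffices that $(\tilde f,\tilde g)$ be small in $C^1\times C^0$. Thus, (i) covers perturbations which are arbitrarily large in $H^s\times H^{s-1}$ for every $s>1$. For data which are not smooth see Remark \ref{rem:rough}.

\item The linear dependence on $\delta$ in (ii) is sharp, as the solutions $\psi^T$ with $T>1$ show. Neither a lower bound for $T_*$ nor the profile can be expected in (ii) or (iii). If one cuts $-\psi^\varepsilon[0]$ into the data on $[0,2\varepsilon]$, they change by $O(\varepsilon^{1/2})$ in the energy norm, and the solution blows up at time $\varepsilon$ with the opposite sign.

\item Part (iii) says that the blow up data contain a half--space which is a neighborhood of $\psi^1[0]$ in $\mc D'(0,3)\times\mc D'(0,3)$. No bound on any norm is assumed. We are not aware of an earlier result which gives blow up on a full neighborhood of $\psi^1[0]$ in a supercritical topology.

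\item We do not know whether $T_*\leq1+o(1)$ still holds for perturbations that tend to zero in $H^s\times H^{s-1}$ with $0\leq s<1$.
\end{itemize}

\subsection{Outline of the proof}
For (i) we work in a scaling invariant space of bounded functions which are H\"older continuous along outgoing light rays. Bounded free waves belong to it automatically. The Duhamel integral diverges logarithmically on $L^\infty$, but on this space a cancellation in its kernel removes the divergence. One Duhamel iteration with the potential then gains enough regularity to apply the linear theory of \cite{DSA}. The unstable mode is treated as in \cite{Don}: we modify the data to suppress it and remove the modification by adjusting $T$. Measuring data by their free evolution is an idea familiar from \cite{KT}, and it was used for the stability of ODE blow up by Bringmann \cite{Bri}.

Parts (ii) and (iii) are not perturbative, since the solution may be large at small scales. We read Eq.~\eqref{eq:main} as an evolution in $r$ and use a variant of Riemann's method to show that a solution which is smooth on the triangle $|t-t_0|+r\leq r_0$ satisfies $|\psi(t_0,r_0)|<2.56$. Outside of its lightcone, $\psi^1$ exceeds this value. It therefore suffices to control $\psi$ at a single point away from the center. For (iii) this is done with d'Alembert's formula. For (ii) we combine the linear theory with a relative energy estimate in the spirit of Struwe \cite{Str}.

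\subsection{Notations and conventions}
All functions are real. We write $a\lesssim b$ if $a\leq Cb$ with an absolute constant $C$. We set
$$ u:=t-r,\quad v:=t+r,\quad s:=1-t,\quad \rho:=\frac rs,\quad\tau:=-\log s, $$
and similarly for primed variables. The value of a function $F$ at the point with null coordinates $(u,v)$ is denoted by $F\nc{u,v}$.

The function $\psi/r$ solves a semilinear wave equation on $\mathbb R^{1+5}$ with a smooth nonlinearity that contains no derivatives. We use the standard local theory for such equations, cf.~\cite{SS}. In particular, smooth solutions are unique in cones, and a smooth solution on $\mc C_1\cap\{t<t_1\}$ with $t_1<1$ extends beyond $t_1$ if $\psi/r$ is bounded.

\section{The linear perturbation theory}
With $n(z):=2z-\sin(2z)$, Eq.~\eqref{eq:main} reads $\Box\psi=n(\psi)/r^2$. For $\psi=\psi^1+\varphi$ we obtain
\begin{equation}\label{eq:pert}
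\Box\varphi=\frac{V\varphi+N(\varphi)}{r^2},\qquad V:=n'(\psi^1)=\frac{16\rho^2}{(1+\rho^2)^2},
\end{equation}
where
\begin{equation}\label{eq:N}
N(\varphi):=n(\psi^1+\varphi)-n(\psi^1)-V\varphi=\sin(2\psi^1)(1-\cos2\varphi)+\cos(2\psi^1)(2\varphi-\sin2\varphi).
\end{equation}

\subsection{The free equation}
Following \cite{Don}, we set $\hat\varphi:=r\varphi_r+2\varphi$, so that
\begin{equation}\label{eq:inv}
\varphi(t,r)=\frac1{r^2}\int_0^r\sigma\hat\varphi(t,\sigma)\,d\sigma.
\end{equation}
The equation $\Box\varphi=F/r^2$ becomes $\hat\varphi_{tt}-\hat\varphi_{rr}=F_r/r$ with $\hat\varphi(t,0)=0$. In particular, the free wave with smooth data $(f,g)$ satisfies $\hat\varphi=h(v)-h(u)$, where $2h(\pm r)=\pm(rf'+2f)+rg+\int_0^rg$. If $H'=h$, it follows that
\begin{equation}\label{eq:freewave}
r^2\varphi(t,r)=\int_{-r}^r\sigma h(t+\sigma)\,d\sigma=\frac{v-u}2\big[H(u)+H(v)\big]-\int_u^vH.
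\end{equation}
Note that $|\varphi|\leq\sup|h|$.

Next, let $F/r^2$ be smooth and denote by $\mc KF$ the solution of $\Box\varphi=F/r^2$ with zero data. Then
\begin{equation}\label{eq:hatK0}
\widehat{\mc KF}(t,r)=\frac12\iint_{D(t,r)}\frac{F_r(t',r')}{r'}\,dr'dt',\qquad D(t,r):=\{t'\geq0,\ u'\leq u\leq v'\leq v\}.
\end{equation}
We insert this into Eq.~\eqref{eq:inv}, carry out the $\sigma$--integration and integrate by parts in $r'$. The result is
\begin{equation}\label{eq:K}
\mc KF(t,r)=\frac1{2r}\iint_{D(t,r)}\mu\,\frac{F(t',r')}{r'}\,dr'dt',\qquad\mu:=\frac{r^2+r'^2-(t-t')^2}{2rr'}\in[-1,1].
\end{equation}
We take Eq.~\eqref{eq:K} as the definition of $\mc KF$ whenever $F$ is continuous for $r>0$ and bounded on compact subsets of $\mc C_1$. Extend $F$ by zero to $t<0$ and, for fixed $u$, set
$$ I_j(x):=\int_0^\infty\frac{F\nc{u-y,u+x}}{(x+y)^j}\,dy,\qquad j=1,2. $$
In the variables $x=v'-u$, $y=u-u'$ and $L=v-u$ we have $L\mu=2x-L+\frac{2x(L-x)}{x+y}$. Hence,
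\begin{equation}\label{eq:Knull}
\mc KF\nc{u,u+L}=\frac1{L^2}\int_0^L\big[(2x-L)I_1(x)+2x(L-x)I_2(x)\big]dx,
\end{equation}
and $\mc KF$ is continuous for $r>0$ by dominated convergence. Writing $F_r/r=\partial_r(F/r)+F/r^2$ in Eq.~\eqref{eq:hatK0}, we also find
\begin{equation}\label{eq:hatK}
\widehat{\mc KF}\nc{u,u+L}=\frac12\big[I_1(L)-I_1(0)\big]-\frac12\int_0^L\frac{F\nc{u,u+x}}x\,dx+\int_0^LI_2(x)\,dx.
\end{equation}
Both formulas are stable under uniform convergence of $F/r$. By approximation, $\widehat{\mc KF}$ is therefore continuous and given by Eq.~\eqref{eq:hatK} whenever $F/r$ is continuous on $\mc C_1$ and vanishes at $r=0$.

\subsection{Review of linear stability}
Let $\mc H$ be the completion of the smooth data on $[0,1]$ with respect to $\|\cdot\|:=\|\cdot\|_{\mc E(1)}$. The map $(f,g)\mapsto(\hat f',\hat g)$ identifies $\mc H$ with $L^2(0,1)\times L^2(0,1)$. To a function $\chi$ on $\mc C_1$ we associate
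$$ \bs\chi(\tau)(\rho):=\big(\chi(t,s\rho),\,s\chi_t(t,s\rho)\big),\qquad\|\bs\chi(\tau)\|=s^{1/2}\|\chi[t]\|_{\mc E(s)}. $$
Eq.~\eqref{eq:inv} and the inequalities of Cauchy--Schwarz and Minkowski give
\begin{equation}\label{eq:emb}
|\chi|+r|\chi_t|+r|\chi_r|\lesssim\rho^{1/2}\|\bs\chi(\tau)\|,\qquad\|\partial_\rho[\chi(t,s\rho)]\|_{L^2(0,1)}\lesssim\|\bs\chi(\tau)\|.
\end{equation}
The function $\zeta:=\partial_t\psi^1=\frac1s\frac{2\rho}{1+\rho^2}$ solves the linearized equation $\Box\chi=V\chi/r^2$. We have $\bs\zeta(\tau)=e^\tau\mb g$ with $\mb g:=\bs\zeta(0)$. The following is the main theorem of \cite{DSA}, as stated in Sec.~2 of \cite{Don}, combined with the mode stability proved in \cite{CDX}.

\begin{theorem}[\cite{DSA, CDX}]\label{thm:lin}
The linearized flow $\bs\chi(0)\mapsto\bs\chi(\tau)$ defines a strongly continuous semigroup $S(\tau)$ on $\mc H$. There is a bounded projection $P$ onto the span of $\mb g$ which commutes with $S(\tau)$ and satisfies
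$$ S(\tau)P=e^\tau P,\qquad\|S(\tau)(1-P)\|\leq C_\omega e^{-\omega\tau} $$
for all $\tau\geq0$ and $\omega<\omega_0$.
\end{theorem}

Smooth solutions of $\Box\chi=(V\chi+F)/r^2$ obey Duhamel's formula
\begin{equation}\label{eq:duh}
\bs\chi(\tau)=S(\tau)\bs\chi(0)+\int_0^\tau S(\tau-\tau')\mb F(\tau')\,d\tau',\qquad\mb F(\tau)(\rho):=\big(0,\rho^{-2}F(t,s\rho)\big).
\end{equation}
Here $\|\mb F(\tau)\|=\|\rho^{-1}\partial_\rho[F(t,s\rho)]\|_{L^2(0,1)}$. If $\mb F$ is merely continuous with values in $\mc H$ and $\bs\chi(0)=0$, then Eq.~\eqref{eq:duh} defines a function $\chi$ which is $C^1$ for $r>0$ and solves $\chi=\mc K(V\chi+F)$. This follows from \eqref{eq:emb} by approximation. For sources of the form $F=V\chi_1$ we have
\begin{equation}\label{eq:source}
\|\mb F(\tau)\|\lesssim s^{-1/2}\big\||\chi_1(t,\cdot)|+r|\partial_r\chi_1(t,\cdot)|\big\|_{L^2(0,s)}.
\end{equation}

\subsection{Bounded solutions of the linearized problem}
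We fix $\theta:=\omega_0/2$. In this section, $W$ is one of the two weights $1$ and $\rho^{1/2}s^\theta$. Since $\theta\leq\frac12$, both satisfy
\begin{equation}\label{eq:weight}
W(t',r')\leq(1+r'/r)^{1/2}\,W(t,r)\qquad\mbox{if }t'\leq t.
\end{equation}

\begin{definition}
For a continuous function $F$ on $\mc C_1\cap\{r>0\}$ let
$$ \|F\|_W:=\sup\frac{|F|}W+\sup\left(\frac{v-u}{v-v'}\right)^{3/4}\frac{|F\nc{u,v}-F\nc{u,v'}|}{W\nc{u,v}}, $$
where the second supremum is taken over all pairs of points in the cone with $\frac{u+v}2\leq v'<v$. The corresponding Banach space is called $X$ if $W=1$ and $Y$ if $W=\rho^{1/2}s^\theta$.
\end{definition}

We have $Y\subset X$ and $\|FG\|_W\leq\|F\|_X\|G\|_W$. Furthermore, $|F|+r|F_t|+r|F_r|\leq W$ implies $\|F\|_W\lesssim1$. In particular, $X$ contains all smooth functions of $\rho\in[0,1]$. Our first observation is that the H\"older condition comes for free in the case of free waves.

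\begin{lemma}\label{lem:free}
A free wave $\varphi$ with smooth data satisfies
$$ \|\varphi\|_X\lesssim\|\varphi\|_{L^\infty(\mc C_1)},\qquad\|\varphi\|_Y\lesssim\|\varphi[0]\|_{\mc E(1)}. $$
\end{lemma}

\begin{proof}
The quantity $\|\varphi[t]\|_{\mc E(s)}^2$ is the local energy of $\hat\varphi$ and hence nonincreasing. Thus, the second estimate follows from \eqref{eq:emb}.

For the first one assume $|\varphi|\leq1$ and denote the right--hand side of Eq.~\eqref{eq:freewave} by $E(u,v)$. Then $|E(u,v)|\leq\frac14(v-u)^2$ in the cone. For $0\leq a<b\leq1$ and $c=\frac{a+b}2$ we have
$$ E(a,b)-E(a,c)-E(c,b)=\tfrac{b-a}4\big[H(a)-2H(c)+H(b)\big], $$
so $H$ satisfies Zygmund's condition $|H(a)-2H(c)+H(b)|\leq\frac32(b-a)$.

Fix a point $\nc{u,v}$ in the cone and set $L=v-u$. The interval $J:=[\max\{u,0\},v]$ contains $[\frac{u+v}2,v]$. Subtracting an affine function from $H$ does not change $E$, so we may assume that $H$ vanishes at both ends of $J$. By Zygmund's condition, the difference quotients of $H$ over a subinterval of $J$ and over either of its halves differ by at most $\frac32$. They are therefore bounded by $\frac32k$ on the dyadic subintervals of $J$ of generation $k$. Summing over the generations we obtain
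\begin{equation}\label{eq:Hhoelder}
|H(a)-H(b)|\lesssim L^{1/4}|a-b|^{3/4},\qquad a,b\in J.
\end{equation}
In particular, $|H|\lesssim L$ on $J$. If $u<0$, the bound for $E(a,v)$ with $a\in[u,0]$ yields $|H(a)|\lesssim L+L^{-1}\int_a^0|H|$. By Gronwall's inequality, $|H|\lesssim L$ holds on all of $[u,v]$. This and \eqref{eq:Hhoelder} give the required H\"older bound for $\varphi\nc{u,v'}=4E(u,v')/(v'-u)^2$ on $\frac{u+v}2\leq v'\leq v$.
\end{proof}

\begin{lemma}\label{lem:K}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\|\mc KF\|_W\lesssim\|F\|_W$.
\item[(b)] $\|\mc KF\|_X\lesssim\log M\,\|F\|_{L^\infty}+M^{-3/4}\|F\|_X$ for all $M\geq2$.
\item[(c)] $r|\partial_r\mc K(VG)|\lesssim W\|G\|_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\nc{u,v}$. Eqs.~\eqref{eq:Knull} and \eqref{eq:hatK} are scaling invariant, so we may measure lengths in units of $v-u$, i.e., assume $v-u=1$. Let $a:=W\nc{u,v}\|F\|_W$ and $x\in[0,1]$. By \eqref{eq:weight},
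$$ |F\nc{u-y,u+x}|\lesssim a(1+y)^{1/2}, $$
which implies $|I_2(x)|\lesssim a/x$. For $y\geq1$ the H\"older condition applies to the points $\nc{u-y,u+x}$ and $\nc{u-y,u+1}$, and it yields
\begin{equation}\label{eq:tail}
\left|\frac{F\nc{u-y,u+x}}{x+y}-\frac{F\nc{u-y,u+1}}{1+y}\right|\lesssim a\,y^{-5/4}.
\end{equation}
The only exception occurs if exactly one of the two points lies in $t\geq0$. This happens on a $y$--interval of length at most $1$, where the left--hand side is $O(a)$. Adding the contribution from $y\leq1$ we find
$$ |I_1(x)-I_1(1)|\lesssim a(1+|\log x|). $$
Since $\int_0^L(2x-L)\,dx=0$, we may replace $I_1(x)$ by $I_1(x)-I_1(1)$ in Eq.~\eqref{eq:Knull}. It follows that $\mc KF\nc{u,u+L}$ and its derivative with respect to $L$ are $O(a)$ for $L\in[\frac12,1]$. This proves (a).

If $W=1$, the right--hand side of \eqref{eq:tail} improves to $a\,y^{-7/4}$. We use this for $y\geq M$ only, and estimate all other contributions, including the exceptional interval, by $\|F\|_{L^\infty}$. This gives (b).

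For (c) we take $F=VG$, so that $a\lesssim W\nc{u,v}\|G\|_W$. On $D(t,r)$ we have $\rho'\leq r'/r=x+y$ and thus, $|F\nc{u-y,u+x}|\lesssim(x+y)^2\,W\nc{u,v}\|G\|_W$ for $y\leq1$. Together with \eqref{eq:tail}, this bounds each of the three terms in Eq.~\eqref{eq:hatK}. Now use (a) and $r\partial_r\mc KF=\widehat{\mc KF}-2\mc KF$.
\end{proof}

We can now transfer Theorem \ref{thm:lin} to the spaces $X$ and $Y$. Let $\zeta_0$ be the free wave with data $\zeta[0]$, so that $\zeta=\zeta_0+\mc K(V\zeta)$.

\begin{proposition}\label{prop:lin}
There exist bounded linear maps $\mc S:X\to X$ and $\ell:X\to\mathbb R$ such that
$$ \mc SG=G-\ell(G)\zeta_0+\mc K(V\mc SG) $$
for all $G\in X$. Furthermore, $\mc S$ is bounded on $Y$ and $\ell(\zeta_0)=1$.
\end{proposition}

\begin{proof}
Set $\chi_1:=\mc K(VG)$ and $F:=V\chi_1$. By Lemma \ref{lem:K} and \eqref{eq:source}, the function $\mb F$ is continuous and satisfies
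\begin{equation}\label{eq:Fbound}
\|\mb F(\tau)\|\lesssim\|G\|_X,\qquad\|\mb F(\tau)\|\lesssim e^{-\theta\tau}\|G\|_Y.
\end{equation}
Let $\chi_2$ be given by Eq.~\eqref{eq:duh} with zero data. Then $\chi:=G+\chi_1+\chi_2$ solves $\chi=G+\mc K(V\chi)$. We define
$$ \ell(G)\mb g:=\int_0^\infty e^{-\tau}P\mb F(\tau)\,d\tau,\qquad\mc SG:=\chi-\ell(G)\zeta. $$
The claimed identity follows from the equations for $\chi$ and $\zeta$. Moreover,
$$ \bs\chi_2(\tau)-\ell(G)\bs\zeta(\tau)=\int_0^\tau S(\tau-\tau')(1-P)\mb F(\tau')\,d\tau'-\int_\tau^\infty e^{\tau-\tau'}P\mb F(\tau')\,d\tau'. $$
By Theorem \ref{thm:lin}, this expression satisfies the same bounds \eqref{eq:Fbound} as $\mb F$. Hence, \eqref{eq:emb} and Lemma \ref{lem:K} show that $\mc S$ is bounded on $X$ and on $Y$.

If $G=\zeta_0$, then $\chi$ is a smooth solution of the linearized equation with data $\zeta[0]$, i.e., $\chi=\zeta$. Since $\mc S\zeta_0=(1-\ell(\zeta_0))\zeta$ is bounded and $\zeta$ is not, we must have $\ell(\zeta_0)=1$.
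\end{proof}

\section{The nonlinear perturbation theory}
Throughout this section, $(f,g)$, $\psi$, $T_*$ and $\varphi_0$ are as in Theorem \ref{thm:main}.

\subsection{Global existence in the lightcone}
Let $T\in[\frac12,\frac32]$. We rescale $\mc C_T$ to $\mc C_1$ and look for the solution in the form $\psi(Tt,Tr)=\psi^1(t,r)+\varphi(t,r)$. Then Eq.~\eqref{eq:pert} becomes
\begin{equation}\label{eq:int}
\varphi=G_T+\mc K\big(V\varphi+N(\varphi)\big),
\end{equation}
where $G_T$ is the sum of $\varphi_0(T\cdot,T\cdot)$ and the free wave with data $\psi^{1/T}[0]-\psi^1[0]$. These data depend smoothly on $T$, and their derivative at $T=1$ is $\zeta[0]$. By Lemma \ref{lem:free}, the map $T\mapsto G_T\in X$ is continuous and
\begin{equation}\label{eq:GT}
\|G_T-\varphi_0(T\cdot,T\cdot)-(T-1)\zeta_0\|_X\lesssim(T-1)^2,\qquad\|\varphi_0(T\cdot,T\cdot)\|_X\lesssim\|\varphi_0\|_{L^\infty(\mc C_T)}.
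\end{equation}

\begin{lemma}\label{lem:exist}
If $\delta:=\|\varphi_0\|_{L^\infty(\mc C_{3/2})}$ is sufficiently small, there exist a $T$ and a solution $\varphi\in Y$ of Eq.~\eqref{eq:int} such that
$$ |T-1|+\|\varphi\|_X\lesssim\delta,\qquad\|\varphi\|_Y\lesssim\|G_T[0]\|_{\mc E(1)}. $$
\end{lemma}

\begin{proof}
We may assume $\delta>0$. By Eq.~\eqref{eq:N}, $N$ is an entire power series on the Banach algebra $X$ which starts with a quadratic term. Thus, for $\|\varphi\|_X,\|\tilde\varphi\|_X\leq\varepsilon\leq1$,
\begin{equation}\label{eq:Nest}
\|N(\varphi)-N(\tilde\varphi)\|_X\lesssim\varepsilon\|\varphi-\tilde\varphi\|_X,\qquad\|N(\varphi)\|_Y\lesssim\varepsilon\|\varphi\|_Y.
\end{equation}
Let $M\geq1$ and $|T-1|\leq M\delta$. Then $\|G_T\|_X\lesssim M\delta$. If $M\delta$ is small, the map
$$ \varphi\mapsto\mc S\big(G_T+\mc KN(\varphi)\big) $$
is a contraction on a ball of radius $O(M\delta)$ in $X$. Its fixed point $\varphi_T$ depends continuously on $T$. From \eqref{eq:GT} and $\ell(\zeta_0)=1$ we infer
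$$ \ell\big(G_T+\mc KN(\varphi_T)\big)=T-1+O(\delta)+O(M^2\delta^2). $$
We fix $M$ large and then take $\delta$ small. This expression then has opposite signs at $T=1\pm M\delta$, so it vanishes for some $T$ in between. For this $T$, Proposition \ref{prop:lin} shows that $\varphi_T$ solves Eq.~\eqref{eq:int}.

By \eqref{eq:Nest}, the Picard iterates starting from zero satisfy $\|\varphi^{(k+1)}\|_Y\leq C\|G_T\|_Y+\frac12\|\varphi^{(k)}\|_Y$. They converge pointwise to $\varphi_T$, and the bound in $Y$ follows from Lemma \ref{lem:free}.
\end{proof}

\begin{remark}\label{rem:rough}
The construction also applies if $\varphi_0$ is only a uniform limit of smooth free waves. By Lemma \ref{lem:free}, $G_T$ then lies in the closure of $Y$ in $X$, and this closure is preserved by $N$, $\mc K$ and $\mc S$. We obtain a solution of Eq.~\eqref{eq:int} with $|T-1|+\|\varphi\|_X\lesssim\delta$ and $\sup_r|\varphi(t,r)|\to0$ as $t\to1$. For instance, the function $h$ in Eq.~\eqref{eq:freewave} may be any small continuous function.
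\end{remark}

\subsection{Regularity and convergence}

\begin{lemma}\label{lem:reg}
Let $\varphi$ be as in Lemma \ref{lem:exist}. Then $\psi^1+\varphi$ is a smooth solution of Eq.~\eqref{eq:main} on $\mc C_1$. For every $\omega\in(0,\omega_0)$ we have $\|\bs\varphi(\tau)\|\leq C'e^{-\omega\tau}$, where $C'$ depends only on $\omega$ and a bound for $\|G_T[0]\|_{\mc E(1)}$.
\end{lemma}

\begin{proof}
Let $\Psi=\psi^1+\tilde\varphi$ be the smooth solution with the same data, defined on $\mc C_1\cap\{t<t_1\}$ with $t_1\leq1$ maximal. Then $\tilde\varphi$ solves Eq.~\eqref{eq:int} as well. For $t\leq t_2<t_1$, both $\Psi$ and $\psi^1+\varphi$ are $O(r^{1/2})$. Since $n'(z)=4\sin^2z$, we infer
$$ |n(\psi^1+\varphi)-n(\Psi)|\leq C_1r|\varphi-\tilde\varphi| $$
with some constant $C_1$. The time slices of $D(t,r)$ have length at most $2r$. Hence, Eq.~\eqref{eq:K} shows that $d(t):=\sup_r|\varphi-\tilde\varphi|$ satisfies $d(t)\leq C_1\int_0^td$. It follows that $\varphi=\tilde\varphi$ for $t<t_1$.

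Suppose that $t_1<1$. Since $\varphi\in Y$, the coefficient on the right--hand side of
$$ \hat\Psi_{tt}-\hat\Psi_{rr}=\frac{4\sin^2\Psi}r\,\Psi_r $$
is bounded for $t<t_1$. By Eq.~\eqref{eq:inv} we have $|\Psi_r|+|\Psi/r|\lesssim\sup_r|\hat\Psi_r|$. D'Alembert's formula and Gronwall's inequality now show that $\hat\Psi_r$ is bounded for $t<t_1$. Then so is $\Psi/r$, which contradicts the maximality of $t_1$. Thus, $t_1=1$.

In the rest of the proof, the constants $C'$ depend on the quantities in the statement. We apply Eq.~\eqref{eq:duh} with $F=N(\varphi)$. From Eq.~\eqref{eq:N} we read off
$$ \rho^{-1}|\partial_\rho F|\lesssim\rho^{-1}\varphi^2+\left(|\varphi|+\rho^{-1}\varphi^2\right)|\partial_\rho\varphi|. $$
The bound $|\varphi|\leq C'\rho^{1/2}e^{-\theta\tau}$ and \eqref{eq:emb} therefore give
\begin{equation}\label{eq:Fphi}
\|\mb F(\tau)\|\leq C'e^{-\theta\tau}\|\bs\varphi(\tau)\|.
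\end{equation}
The first component of $\mb g$ equals $1$ at $\rho=1$, so \eqref{eq:emb} also yields $\|P\bs\varphi\|\lesssim\|\varphi\|_{L^\infty}+\|(1-P)\bs\varphi\|$. Consequently,
$$ \|\bs\varphi(\tau)\|\leq C'+C'\int_0^\tau e^{-\theta\tau'}\|\bs\varphi(\tau')\|\,d\tau', $$
and $\bs\varphi$ is bounded. In view of Eq.~\eqref{eq:duh}, this forces $P\bs\varphi(\tau)=-\int_\tau^\infty e^{\tau-\tau'}P\mb F(\tau')\,d\tau'$. By \eqref{eq:Fphi} and Theorem \ref{thm:lin}, a bound $\|\bs\varphi(\tau)\|\leq C'e^{-a\tau}$ with $a\geq0$ now implies the same bound with $\min\{a+\theta,\omega\}$ in place of $a$. We reach $\omega$ after finitely many steps.
\end{proof}

\subsection{Necessity of the smallness condition}

\begin{lemma}\label{lem:converse}
If $T:=T_*\in[\frac12,\frac32]$, then \eqref{eq:converse} holds.
\end{lemma}

\begin{proof}
Let $\varphi:=\psi(T\cdot,T\cdot)-\psi^1$ and $\varepsilon:=\|\varphi\|_{L^\infty(\mc C_1)}$, which we may assume to be finite. We take all other norms over $\mc C_R$ with $R<1$, where they are finite by smoothness. By scaling, the estimates in $X$ from Lemmas \ref{lem:free} and \ref{lem:K} hold on $\mc C_R$ with the same constants.

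We have $\varphi=G_T+\mc KF$ with $F=n(\psi^1+\varphi)-n(\psi^1)$. Since $|n'|,|n''|\leq4$, it follows that $\|F\|_{L^\infty}\leq4\varepsilon$ and $\|F\|_X\lesssim\|\varphi\|_X$. Thus,
$$ \|\varphi\|_X+\|G_T\|_{L^\infty}\lesssim\|G_T\|_{L^\infty}+\|\mc KF\|_X\lesssim\varepsilon+\|\mc KF\|_X\lesssim\varepsilon\log M+M^{-3/4}\|\varphi\|_X. $$
For a large absolute constant $M$ we can absorb the last term, and we obtain $\|G_T\|_{L^\infty}\lesssim\varepsilon$. Now let $R\to1$ and use \eqref{eq:GT}.
\end{proof}

\subsection{Perturbations of small energy}
The nonlinearity is not a small perturbation in the energy space. It is small in a weaker norm, however, and the energy identity recovers the lost derivative.

\begin{lemma}\label{lem:energy}
There is an absolute constant $K_0$ with the following property. Suppose that $T_*>1$ and that $\varphi:=\psi-\psi^1$ satisfies $\|\varphi[0]\|_{\mc E_0(1)}\leq\delta$ for some $\delta>0$. Then
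$$ s^{1/2}\|\varphi[t]\|_{\mc E_0(s)}+\sup_{r\leq s}|r\varphi(t,r)|\lesssim\delta\qquad\mbox{for }K_0\delta\leq s\leq1. $$
\end{lemma}

\begin{proof}
At time $t$ we write $\|\cdot\|_p$ for the norm in $L^p((0,s),dr)$ and $e(\chi):=\|\chi[t]\|_{\mc E_0(s)}$. Integration of $(r\chi^2)_r$ gives
\begin{equation}\label{eq:strauss}
\|r\chi\|_\infty\lesssim s^{1/2}e(\chi).
\end{equation}
For $\sigma\in(0,1]$ we set
$$ m:=\sup_{\sigma\leq s\leq1}s^{1/2}e(\varphi),\qquad b:=\sup_{\sigma\leq s\leq1}s^{-1/2}\|r\varphi\|_2\leq m. $$
We claim that
\begin{equation}\label{eq:mb}
m\lesssim\delta+b,\qquad b\lesssim\delta+\sigma^{-1/2}m^{3/2}.
\end{equation}
The number $m$ depends continuously on $\sigma$ and is at most $\delta$ for $\sigma=1$. Hence, \eqref{eq:mb} and a continuity argument give $m\lesssim\delta$ for $\sigma\geq K_0\delta$ if $K_0$ is large. By \eqref{eq:strauss}, this proves the lemma.

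For the first estimate in \eqref{eq:mb} let $Q:=\sin^2(\psi^1+\varphi)-\sin^2\psi^1-\sin(2\psi^1)\varphi$. Then
$$ \partial_t\left[\tfrac12r^2(\varphi_t^2+\varphi_r^2)+Q\right]-\partial_r(r^2\varphi_t\varphi_r)=-\psi^1_t\,N(\varphi). $$
We have $|Q|\leq\varphi^2$, $|N(\varphi)|\leq2\varphi^2$ and $|\psi^1_t|\leq2r/s^2$. As a function of $\psi^1$, $Q$ has derivative $-N(\varphi)$ and equals $\sin^2\varphi$ at $\psi^1=0$. Thus, $Q\geq-4\rho\varphi^2$. Integration over the truncated cone yields
$$ \int_0^sr^2(\varphi_t^2+\varphi_r^2)\,dr\lesssim\delta^2+\frac1s\|r\varphi^2\|_1+\int_s^1\left[\varphi(t',s')^2+\frac1{s'^2}\|r\varphi(t',\cdot)^2\|_1\right]ds'. $$
For $s\geq\sigma$, the Cauchy--Schwarz inequality gives $\|r\varphi^2\|_1\leq bm$ and
$$ s^3\varphi(t,s)^2=\int_0^s\left(3r^2\varphi^2+2r^3\varphi\varphi_r\right)dr\lesssim s\,bm. $$
With Hardy's inequality $\|\varphi\|_2^2\leq2s\varphi(t,s)^2+4\|r\varphi_r\|_2^2$ we conclude that $s\,e(\varphi)^2\lesssim\delta^2+bm$. Hence, $m\lesssim\delta+b$.

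We turn to the second estimate and abbreviate $N=N(\varphi)$. The energy inequality for $\Box$ and the bound $V\leq16r^2/s^2$ imply $e(\varphi_0)\leq\min\{\delta,m\}$ as well as
\begin{equation}\label{eq:KVenergy}
e\big(\mc K(VG)\big)\lesssim\int_s^1s'^{-2}\|rG(t',\cdot)\|_2\,ds'
\end{equation}
for smooth $G$. Therefore, $\mc KN=\varphi-\varphi_0-\mc K(V\varphi)$ satisfies $e(\mc KN)\lesssim ms^{-1/2}$, and \eqref{eq:strauss} gives $\|r\mc KN\|_\infty\lesssim m$.

Next we estimate $r\mc KN$ in $L^1$. For given $(t',r')$, the set of all $r\in(0,s)$ with $(t',r')\in D(t,r)$ has measure at most $\min\{2r',s\}$, and it is empty unless $r'\geq s'-2s$. Distinguishing between $s'\leq4s$ and $s'>4s$, we see that its measure is at most $8r's/s'$. Since $\|N(t',\cdot)\|_1\leq m^2/s'$, Eq.~\eqref{eq:K} yields
$$ \|r\mc KN\|_1\lesssim\int_s^1\frac s{s'}\,\frac{m^2}{s'}\,ds'\leq m^2. $$
By interpolation, $\|r\mc KN\|_2\lesssim m^{3/2}$. Now set $G:=\varphi_0+\mc KN$ and $\chi_1:=\mc K(VG)$. Using \eqref{eq:KVenergy} we obtain
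$$ \|rG\|_2\lesssim s\delta+m^{3/2},\qquad e(\chi_1)\lesssim\delta|\log s|+s^{-1}m^{3/2}. $$
The remainder $\chi_2:=\varphi-G-\chi_1$ solves $\Box\chi_2=(V\chi_2+V\chi_1)/r^2$ with zero data. Since $\|S(\tau)\|\lesssim e^\tau$, it follows from \eqref{eq:emb}, \eqref{eq:duh} and \eqref{eq:source} that
$$ s\|\chi_2\|_\infty\lesssim\int_s^1s'^{-1/2}\left(\delta|\log s'|+s'^{-1}m^{3/2}\right)ds'\lesssim\delta+s^{-1/2}m^{3/2}. $$
Adding the three contributions to $\varphi$, we arrive at $s^{-1/2}\|r\varphi\|_2\lesssim\delta+s^{-1/2}m^{3/2}$, as claimed.
\end{proof}

\section{Large perturbations}

\subsection{A universal bound for the amplitude}
The following result requires no smallness and is independent of the previous sections. We set
$$ A:=\frac{\pi^2}6-1+\frac\pi3+\frac{\sqrt3}2=2.558\ldots $$

\begin{proposition}\label{prop:amp}
Let $\psi$ be a smooth solution of Eq.~\eqref{eq:main} on the closed triangle
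$$ \Delta(t_0,r_0):=\{(t,r):r\geq0,\ |t-t_0|+r\leq r_0\}. $$
Then $|\psi|\leq A$ on $\Delta(t_0,r_0)$.
\end{proposition}

\begin{proof}
We first derive a mean value formula. By translation and scaling it suffices to consider $\Delta:=\Delta(0,1)$. In the coordinates $x=\frac12(1+r-t)$ and $y=\frac12(1+r+t)$ we have $r=x+y-1$ and $\Delta=\{x\leq1,\ y\leq1,\ x+y\geq1\}$. The function $w:=r\psi$ satisfies $w_{xy}=\sin(2\psi)/r$. Consider
$$ k:=\frac r{xy}=1-\frac{(1-x)(1-y)}{xy}. $$
We have $0\leq k\leq1$ on $\Delta$, with $k=0$ on the side $r=0$ and $k=1$ on the other two sides. Furthermore, $k_{xy}=-(xy)^{-2}$ and $0\leq k_x\leq(xy)^{-1}$. Note also that
$$ \iint_\Delta\frac{dx\,dy}{xy}=-\int_0^1\frac{\log(1-x)}x\,dx=\frac{\pi^2}6. $$
Thus, all terms in the identity
$$ kw_{xy}-k_{xy}w=\partial_x(kw_y)-\partial_y(k_xw) $$
are integrable over $\Delta$. The last term has integral zero, because $k_x=0$ for $y=1$ and $w=0$ for $r=0$. The integral of $\partial_x(kw_y)$ equals the integral of $w_y$ along the side $x=1$, which is the value of $w$ at the vertex $(t,r)=(0,1)$. We obtain
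\begin{equation}\label{eq:mean}
\psi(0,1)=\iint_\Delta\Big[(1-k)\sin(2\psi)+k\big(\psi+\sin(2\psi)\big)\Big]\frac{dx\,dy}{xy}.
\end{equation}
The same computation with $w=r$ shows that $\iint_\Delta k\,\frac{dx\,dy}{xy}=1$.

On $[0,\frac{5\pi}6]$, the function $z+\sin(2z)$ is nonnegative and its only interior local maximum is at $\frac\pi3$. Its value there is $\frac\pi3+\frac{\sqrt3}2$, which exceeds the value $\frac{5\pi}6-\frac{\sqrt3}2$ at the right endpoint. Consequently, if $|\psi|\leq\frac{5\pi}6$ on a triangle $\Delta(t,r)$, then Eq.~\eqref{eq:mean} implies
$$ |\psi(t,r)|\leq\left(\tfrac{\pi^2}6-1\right)+\left(\tfrac\pi3+\tfrac{\sqrt3}2\right)=A<\tfrac{5\pi}6=2.617\ldots $$
Now let $M(R)$ be the maximum of $|\psi|$ on $\Delta(t_0,r_0)\cap\{r\leq R\}$. With each point $(t,r)$, this set contains the triangle $\Delta(t,r)$. Hence, $M$ takes no values in $(A,\frac{5\pi}6]$. Since $M$ is continuous and $M(0)=0$, we conclude that $M(r_0)\leq A$.
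\end{proof}

This bound translates into a linear condition on the data.

\begin{lemma}\label{lem:crit}
Let $(f,g)$ be smooth data and $0<R<T_*$. Then
$$ \left|Rf(R)+\int_0^Rrg(r)\,dr\right|\leq(A+\log2)R. $$
\end{lemma}

\begin{proof}
The function $w=r\psi$ solves $w_{tt}-w_{rr}=-\sin(2\psi)/r$. By d'Alembert's formula,
$$ R\,\psi\left(\tfrac R2,\tfrac R2\right)=Rf(R)+\int_0^Rrg(r)\,dr-\int_0^R\int_0^{\min\{r,R-r\}}\frac{\sin(2\psi)}r\,dt\,dr. $$
The last integral is at most $R\log2$ in modulus, and Proposition \ref{prop:amp} applies on $\Delta(\frac R2,\frac R2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\emph{Part} (i). Let $T$ and $\varphi$ be given by Lemma \ref{lem:exist}. By Lemma \ref{lem:reg},
$$ \psi(t,r)=\psi^T(t,r)+\varphi\left(\tfrac tT,\tfrac rT\right) $$
is the smooth solution on $\mc C_T$ with data $(f,g)$, and it satisfies the two stated estimates. In particular, $\psi(t,T-t)\to\frac\pi2$ as $t\to T$, whereas $\psi(t,0)=0$. Hence, $\psi$ has no continuous extension to $(T,0)$ and $T_*=T$. The converse is Lemma \ref{lem:converse}.

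\medskip
\emph{Part} (ii). We may assume $\delta>0$. Let $\lambda:=K\delta$ with an absolute constant $K\geq K_0$ to be chosen, and take $\delta_0\leq\frac1{6K}$. Suppose that $T_*>1+3\lambda$. We estimate $z:=r(\psi-\psi^1)$ in the strip
$$ \Sigma:=\{t\geq0,\ 1\leq v\leq1+3\lambda,\ u\leq1-5\lambda\}. $$
On $\Sigma\cap\{v=1\}$ we have $s\geq\lambda$, so Lemma \ref{lem:energy} gives $|z|\lesssim\delta$ there. On $\Sigma\cap\{t=0\}$ the assumption implies $|z|\lesssim\delta$ and $\int|z_v|\,dv\lesssim\delta$. Finally, $r\geq\frac12(1-u)$ in $\Sigma$ and therefore,
$$ |z_{uv}|=\frac{|\sin(2\psi)-\sin(2\psi^1)|}{4r}\leq\frac{2|z|}{(1-u)^2}. $$
We integrate this first in $u$, starting from $t=0$, and then in $v$. For $Z(u):=\sup_v|z\nc{u,v}|$, with the supremum taken in $\Sigma$, we obtain
$$ Z(u)\leq C_1\delta+\int_{-1-3\lambda}^u\frac{6\lambda}{(1-u')^2}\,Z(u')\,du', $$
where $C_1$ does not depend on $K$. The kernel has integral at most $\frac65$, so Gronwall's inequality yields $Z\leq e^{6/5}C_1\delta$.

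The point $(t_0,r_0):=(1-\lambda,4\lambda)$ belongs to $\Sigma$. Since $2\arctan4=2.651\ldots>A$, we can fix $K$ so large that
$$ \psi(t_0,r_0)\geq2\arctan4-\frac{e^{6/5}C_1}{4K}>A. $$
But $\Delta(t_0,r_0)$ is contained in $\{t\geq0,\ t+r\leq1+3\lambda\}$, where $\psi$ is smooth. This contradicts Proposition \ref{prop:amp}. Hence, $T_*\leq1+3K\delta$.

\medskip
\emph{Part} (iii). Let $\eta\in C_c^\infty(0,3)$ be equal to $1$ on $[\varepsilon,3-\varepsilon]$ and monotone on the two remaining intervals. We set $q(R):=Rf(R)+\int_0^Rrg(r)\,dr$ and
$$ \Lambda(f,g):=\int_0^3(\eta g-\eta'f)\,r\,dr=-\int_0^3\eta'(R)q(R)\,dR. $$
If $T_*\geq3$, Lemma \ref{lem:crit} shows that $\Lambda(f,g)\leq(3+\varepsilon)(A+\log2)$, and $3(A+\log2)=9.753\ldots$. For the data $\psi^1[0]$ we have $q(R)=2R+2(R-1)\arctan R$, so that
$$ \Lambda(\psi^1[0])\to6+4\arctan3=10.996\ldots\qquad\mbox{as }\varepsilon\to0. $$
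We fix $\varepsilon$ so small that $\Lambda(\psi^1[0])>1+(3+\varepsilon)(A+\log2)$. Then $T_*\geq3$ implies $\Lambda(\tilde f,\tilde g)<-1$, which completes the proof. \qed

\end{document}
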